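# Learning before Bidding: Cheap Information in Optimal Auctions and Menus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buyers often learn about their values before they see the terms of sale, and the seller does not observe what they learn. Ravid, Roesler and Szentes (2022) showed that, with one buyer and one indivisible good, arbitrarily small learning costs then select the worst free-learning equilibrium. We determine what happens when buyers compete or the seller screens on quality. In a single-unit auction with ex ante identical bidders, all symmetric equilibria have the same distribution of posterior values once the cost is small enough. This distribution depends on the prior alone and is the unique solution of an obstacle problem for the revenue curve. It is also the limit in multi-unit auctions and in monopolistic screening, and it is regular even when the prior is not. For a strictly regular prior, the limiting reserve price strictly exceeds the monopoly price and does not depend on the number of bidders. The seller and every buyer are worse off than under full information. Exclusion below this price extends to asymmetric equilibria and heterogeneous buyers.

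## 1 Introduction

Bidders have to produce much of the information they bid on. A developer studies a site before the land office announces its auction rules, and a network operator forecasts demand long before a regulator sets the reserve price for spectrum. The seller knows that this research takes place, but she sees neither its design nor its findings. Her mechanism rests on a conjecture about what buyers know, and their research rests on a conjecture about her mechanism. When research is cheap, it is tempting to ignore this interaction and assume that buyers know their values.

Ravid, Roesler and Szentes (2022) show that this shortcut fails in bilateral trade. As the cost of learning vanishes, equilibria converge to the worst equilibrium of the game with free learning, in which the price exceeds the monopoly price. Their buyer, however, has no rival, and his only decision is whether to buy. He therefore has little use for fine information. A bidder in an auction, or a customer facing a product line, benefits from every refinement of his estimate, and one might expect this to restore the full-information outcome. To our knowledge, it has remained open whether it does, and what buyers learn if it does not. This paper answers both questions.

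In our model, each buyer privately chooses any signal about his own value and pays a smooth cost. At the same time, the seller chooses any mechanism. She either auctions identical units, as in Myerson (1981), or sells a good of variable quality to one buyer, as in Mussa and Rosen (1978).

We first derive two properties of all equilibria with costly learning. The distribution of posterior values is regular and has nonnegative virtual values, whatever the prior. Moreover, a buyer with a strictly regular prior is almost never served when his value is below a threshold $\bar p$, since his allocation there is at most proportional to the cost of learning. The threshold depends only on his own prior and is strictly above the monopoly price. Neither property requires symmetry.

Our main result identifies what buyers learn. We show that every prior has exactly one mean-preserving contraction that is regular, has a constant virtual value on each interval of pooled values, and has virtual value zero on the lowest such interval. We call it the *Pareto contraction*. In a single-unit auction, it is the signal in every symmetric equilibrium once the cost falls below an explicit positive bound. With several units or a quality menu, it is the limit of all symmetric equilibria. It does not depend on the number of bidders, the number of units, the production cost, or the form of the learning cost.

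Competition therefore improves learning only at the top. Take two bidders with uniformly distributed values. They learn their values exactly above $0.715$ but only coarsely below it, and the effective reserve price is $0.715$ instead of $0.5$. Relative to full information, revenue falls by about 14 percent and the bidders' surplus by about 61 percent. Further bidders leave the reserve price unchanged.

### Related Literature

The closest paper is Ravid, Roesler and Szentes (2022). We adopt their timing and a version of their smoothness assumption. The argument that costly learning rules out gaps in the signal and leads to a Pareto shape is theirs, for one buyer facing a random price. The Pareto signal goes back to Roesler and Szentes (2017). We add competing buyers, quality screening, and a characterization that holds for irregular priors. Pernoud and Yang (2026) study the same timing with several goods and one buyer, whose signal is free but must be linear and one-dimensional.

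A larger literature lets the seller move first (Persico, 2000; Bergemann and Välimäki, 2002; Shi, 2012; Mensch, 2022; Mensch, Ravid and Thereze, 2026). Another lets the seller observe the information structure before she chooses the auction (Bergemann and Pesendorfer, 2007; Chen and Yang, 2023; Bergemann, Heumann and Morris, 2024). Regular distributions also arise in the latter group, as the choice of an information designer. Section 7 compares these timings with ours.

Our proofs use the price functions of Dworczak and Martini (2019) and Dizdar and Kováč (2020). Mensch, Ravid and Thereze (2026) use them to show that, where values are pooled, the allocation must rise with the marginal cost of learning. Kyriazis and Lou (2026) combine a price function with the seller's optimality to locate pooling intervals when an intermediary supplies the information. We use both techniques. We write the seller's problem in quantiles, following Bulow and Roberts (1989), and use the feasibility inequalities of Matthews (1984) and Border (1991). Our uniqueness proof compares two solutions in the manner standard for obstacle problems (Kinderlehrer and Stampacchia, 1980). Our problem is of third order, and the comparison requires a suitable weight.

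### Organization of the Paper

Section 2 presents the model, and Section 3 develops the tools and the free-learning benchmark. Section 4 treats arbitrary positive costs. Section 5 contains the main results, which Section 6 illustrates. Section 7 discusses commitment, and Section 8 concludes. The Appendix contains the proofs.

## 2 Model

A seller (she) faces $n$ buyers (each he). Buyer $i$'s value $\theta_i\in[0,1]$ has CDF $F_i$, whose density lies between two positive constants $\underline f\le\bar f$. Values are independent. A buyer who receives $x_i$ and pays $t_i$ obtains $\theta_ix_i-t_i$. We study two environments.

- **Auction.** The seller has $k$ identical units, where $1\le k<n$. Each buyer wants one unit, and $x_i$ is his probability of receiving one. The production cost is $\Gamma\equiv0$.
- **Menu.** There is one buyer, and $x\in[0,1]$ is quality. The production cost $\Gamma$ is strictly convex and continuously differentiable, with $\Gamma(0)=\Gamma'(0)=0$ and $\Gamma'(1)\ge1$.

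Buyers do not know their values. Each chooses a signal about his own value, and signals are independent across buyers. We identify a signal with the CDF $G$ of the posterior mean $W$. The feasible signals are the mean-preserving contractions of the prior,
$$
MPC(F)=\{G: I_G\ge0,\ I_G(1)=0\},\qquad I_G(w):=\int_0^w(F-G).
$$
Signal $G$ costs buyer $i$ the amount $\kappa C_i(G)$, where $\kappa\ge0$.

**Assumption 1.** Each $C=C_i$ is convex and weakly continuous. For every feasible $G$ there is a differentiable convex function $c_G$ on $[0,1]$ such that, for all feasible $H$,
$$
\lim_{\varepsilon\downarrow0}\frac{C((1-\varepsilon)G+\varepsilon H)-C(G)}{\varepsilon}=\int c_G\,d(H-G).
$$
The function $c_G$ is strictly convex on the convex hull of $\operatorname{supp}G$, and $c_G'$ is $M$-Lipschitz, with $M$ independent of $G$ and $i$.

For example, the variance of $W$ satisfies Assumption 1 with $c_G(w)=w^2$ and $M=2$.

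The timing is as follows. The buyers choose signals and the seller simultaneously chooses a mechanism. Each buyer then sees the mechanism and his own realization, and the mechanism is played.

By the revelation principle and the envelope formula, we describe a mechanism by increasing interim allocations $x_i:[0,1]\to[0,1]$. Monotonicity is meant in the weak sense throughout. The seller leaves no rent to the value zero, so rents and payments are
$$
u_i(w)=\int_0^wx_i,\qquad t_i(w)=wx_i(w)-u_i(w).
$$
These functions are defined off the support of $G_i$ as well, because a buyer who changes his signal can reach any $w$. In an auction, $\mathbf x$ is *feasible at* $\mathbf G$ if some rule for assigning the $k$ units has these interim probabilities when reports are drawn from $\mathbf G$. In the menu environment every increasing $x$ is feasible. Randomization by the seller is included in this description.

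**Definition 1.** A pair $(\mathbf G,\mathbf x)$ is an *equilibrium* if

1. $\mathbf x$ maximizes $\sum_i\int[t_i-\Gamma(x_i)]\,dG_i$ among the mechanisms feasible at $\mathbf G$, and
2. each $G_i$ maximizes $\int u_i\,dH-\kappa C_i(H)$ over $H\in MPC(F_i)$.

Buyers are *identical* if they share $F$ and $C$. An equilibrium is then *symmetric* if they also share $G$ and $x$. Every equilibrium of the menu environment counts as symmetric.

## 3 Preliminary Analysis

### 3.1 Existence of Equilibrium

The seller's payoff is discontinuous in the signals, because payments may jump. Her set of best replies is nevertheless well behaved.

**Proposition 1.** *An equilibrium exists for every $\kappa\ge0$. If buyers are identical, a symmetric equilibrium exists.*

### 3.2 Reformulating the Seller's Problem

For $q\in(0,1]$, define the value at upper quantile $q$ and the revenue curve by
$$
V_G(q):=\max\{w:\Pr\nolimits_G(W\ge w)\ge q\},\qquad R_G(q):=qV_G(q),\qquad R_G(0):=0.
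$$
Low quantiles correspond to high values, and the slope of $R_G$ is the virtual value. We call $G$ *regular* if $R_G$ is concave and *strictly regular* if it is strictly concave. The signal $G$ is feasible if and only if
$$
S_G(q):=\int_0^q(V_F-V_G)\ge0\ \text{ for all }q,\qquad S_G(1)=0.
$$
The components of $\{q\in(0,1):S_G(q)>0\}$ are the *pooling intervals* of $G$. The other points of $(0,1)$ are *separating*. If $V_G$ is continuous, then $V_G=V_F$ at every separating point, since $S_G$ is minimized there.

Let $\mathcal Y$ be the set of profiles of decreasing interim allocations $y_i(q)$ that are feasible when buyers report independent uniform quantiles. This set does not depend on $\mathbf G$. Write $q_a(y)$ for the length of $\{q:y(q)>a\}$, and put
$$
J_{\mathbf G}(\mathbf y):=\sum_i\Big[\int_0^1R_{G_i}(q_a(y_i))\,da-\int_0^1\Gamma(y_i)\,dq\Big].
$$
When $R_{G_i}$ is Lipschitz, the first integral equals $\int R_{G_i}'\,y_i\,dq$.

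**Lemma 1.** *The seller's maximal profit at $\mathbf G$ is $\Pi(\mathbf G)=\max_{\mathcal Y}J_{\mathbf G}$. If $\mathbf x$ is optimal, then $y_i=x_i\circ V_{G_i}$ attains this maximum. The function $\Pi$ is lower semicontinuous.*

In an auction, let $e(q)$ be the probability that at most $k-1$ of the $n-1$ rivals have quantiles below $q$. This is the efficient allocation. It is continuous and strictly decreasing, and $e(q)=(1-q)^{n-1}$ when $k=1$. Write $Y(q)=\int_0^qy$ and $Y^e(q)=\int_0^qe$.

**Lemma 2.** *In an auction, let $(y,\dots,y)\in\mathcal Y$. Let $R$ be concave and increasing with $0\le R(q)\le q$, and let $\mu_R$ be the measure $-dR'$ on $(0,1)$. Then $Y\le Y^e$ and $\int R'y\le\int R'e$. The latter holds with equality if and only if $Y=Y^e$ on $\operatorname{supp}\mu_R$ and, when $R'(1-)>0$, also at $q=1$.*

### 3.3 The Dual Price Function

We use the following form of strong duality for linear persuasion.

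**Lemma 3** (Dworczak and Martini, 2019; Dizdar and Kováč, 2020). *Let $v$ be Lipschitz, and let $G$ maximize $\int v\,dH$ over $MPC(F)$. Then there is a continuous convex function $P\ge v$ that equals $v$ on $\operatorname{supp}G$ and is affine on every interval on which $I_G>0$.*

### 3.4 Benchmark: Free Learning

The following quantities depend only on the prior:
$$
\alpha(q):=\frac{\int_q^1V_F}{-\ln q},\qquad \pi:=\max_{0<q<1}\alpha(q),\qquad q^*:=\max\,(\arg\max\alpha),\qquad \bar p:=V_F(q^*).
$$
The ratio $\alpha(q)$ is the average of $R_F$ over $[q,1]$ with weights $1/t$. It tends to zero at both ends of $(0,1)$, so the maximum is attained, and the first-order condition is $R_F(q^*)=\pi$. The number $\pi$ is the price found by Roesler and Szentes (2017). For a strictly regular prior, $\bar p$ is the limit price of Ravid, Roesler and Szentes (2022), and it strictly exceeds the monopoly price $p^m$ (Lemma 4 in the Appendix).

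Let $G^\circ$ be the distribution that is Pareto below $\bar p$ and agrees with the prior above it:
$$
G^\circ(w)=\begin{cases}0& w<\pi,\\ 1-\pi/w&\pi\le w<\bar p,\\ F(w)& w\ge\bar p.\end{cases}
$$
It is feasible, because $S_{G^\circ}$ is zero on $[0,q^*]$ and equals $(\pi-\alpha(q))(-\ln q)>0$ on $(q^*,1)$. Finally, let $x^r(w):=e(1-F(w))\mathbf 1\{w\ge r\}$ be the allocation of the Vickrey auction with reserve price $r$.

**Proposition 2.** *Consider an auction with identical buyers, a strictly regular prior, and $\kappa=0$. Both $(F,x^{p^m})$ and $(G^\circ,x^{\bar p})$ are equilibria. In every symmetric equilibrium, $x=x^r$ almost everywhere for some $r\in[p^m,\bar p]$, and all payoffs are those of the Vickrey auction with reserve $r$ under full information. These payoffs are strictly decreasing in $r$ on $[p^m,\bar p]$.*

Thus the symmetric free-learning equilibria are Pareto ranked. Myerson's outcome is the best of them, and the auction with reserve $\bar p$ is the worst.

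## 4 Arbitrary Learning Costs

A buyer who pays for information will not distinguish two posterior values that receive the same allocation. The seller, for her part, keeps the allocation constant across gaps in the support and wherever the revenue curve needs ironing. In equilibrium there can be neither.

**Proposition 3.** *Let $\kappa>0$ and fix any buyer in any equilibrium. Write $G$ for his signal, $V=V_G$, and $y=x\circ V$.*

1. *The support of $G$ is an interval, and $x$ is strictly increasing on it.*
2. *The revenue curve $R_G$ is concave and increasing, and $\underline w:=V(1)\ge\pi$.*
3. *If $q$ and $q'$ lie in the same pooling interval, then $y(q)-y(q')=\kappa[c_G'(V(q))-c_G'(V(q'))]$.*
4. *There is a pooling interval $(q_G,1)$ with $q_G\le1-F(\pi)$. On $(q_G,1]$, we have $y(q)=\kappa[c_G'(V(q))-c_G'(\underline w)]$.*

We call $(q_G,1)$ the *bottom interval*. By parts 3 and 4, the allocation varies by at most $\kappa M$ on any pooling interval and is at most $\kappa M$ on the bottom interval. It must start from zero because a jump at $\underline w$ would put a kink in the buyer's rent, which he would exploit by learning more. The next result shows that the bottom interval is long.

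**Proposition 4.** *Let $\kappa>0$ and suppose that $F_i$ is strictly regular. In every equilibrium of either environment, almost surely,*
$$
\theta_i<\bar p_i\quad\Longrightarrow\quad x_i(W_i)\le\kappa M.
$$

The other buyers may have any priors and costs permitted by Section 2. Under full information, the optimal mechanism gives every value in $(p_i^m,\bar p_i)$ a positive allocation. Hence no sequence of equilibria, symmetric or not, converges to the full-information outcome as $\kappa\to0$.

## 5 Low Learning Costs

From now on, buyers are identical. The prior need not be regular.

### 5.1 The Pareto Contraction

When $\kappa$ is small, the allocation is almost flat on each pooling interval. The seller accepts this only if the virtual value is almost constant there. She accepts almost no trade on the bottom interval only if the virtual value there is almost zero. This suggests the following definition.

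**Definition 2.** A signal $G\in MPC(F)$ is a *Pareto contraction* of $F$ if

- (P1) $R_G$ is concave and increasing,
- (P2) $R_G$ is affine on every pooling interval, and
- (P3) $R_G$ is constant on the pooling interval that ends at $q=1$.

The interval in (P3) exists because (P1) implies $V_G(1)>0=V_F(1)$. Condition (P2) says that $1-G(w)$ is proportional to $1/(w-\phi)$ on each pooled range, where $\phi$ is the constant virtual value. Together, (P1) and (P2) form an obstacle problem: the slack $S_G$ and the curvature $\mu_{R_G}$ are both nonnegative, and the curvature vanishes wherever the slack is positive.

**Proposition 5.** *Every prior has exactly one Pareto contraction $G^*$. Its bottom interval is $(q^*,1)$, and it agrees with $G^\circ$ below $\bar p$. It equals $G^\circ$ if and only if $R_F$ is concave and increasing on $[0,q^*]$, which holds when $F$ is strictly regular.*

If this last condition fails, buyers also pool some values above $\bar p$. The operation differs from Myerson's ironing, which replaces a part of $R_F$ by a line that lies above it. Here the line crosses $R_F$, because pooling must preserve the mean.

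### 5.2 Single Unit

Define
$$
\delta:=\Big(\frac{\underline f}{3\bar f}\Big)^2,\qquad \Lambda:=\max\Big\{\frac1\pi,\frac1{\delta\underline f}\Big\},\qquad \bar\kappa:=\frac{\delta^2F(\pi)^{n-1}}{n\Lambda M}.
$$

**Proposition 6.** *Consider an auction with $k=1$ and $0<\kappa<\bar\kappa$. In every symmetric equilibrium the signal is $G^*$, and revenue is $n\int_0^1R_{G^*}'\,e\,dq$. If $F$ is strictly regular, the allocation is*
$$
x(w)=\begin{cases}\kappa\,[c_{G^*}'(w)-c_{G^*}'(\pi)]&\pi\le w<\bar p,\\ F(w)^{n-1}&\bar p<w<1.\end{cases}
$$

No limit is needed here. Once information is cheap enough, making it cheaper changes neither what buyers learn nor what the seller earns. With a strictly regular prior, the outcome is that of a second-price auction with reserve $\bar p$, supplemented by rare sales at lower prices when nobody meets the reserve. The seller is indifferent about these sales, and they are just frequent enough to reward the buyers for their coarse learning below $\bar p$.

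### 5.3 Many Units and Quality Menus

In the remaining cases we obtain the same signal in the limit. Write $\varphi(w)=w-(1-F(w))/f(w)$.

**Proposition 7.** *In either environment, let $(G_j,x_j)$ be symmetric equilibria for positive costs $\kappa_j\to0$. Then $G_j$ converges weakly to $G^*$. If $F$ is strictly regular, $x_j$ converges almost everywhere to $x^{\bar p}$ in an auction, and to*
$$
(\Gamma')^{-1}(\varphi(w))\,\mathbf 1\{w\ge\bar p\}
$$
*in the menu environment. All payoffs then converge to those that the limiting allocation yields under full information.*

Propositions 2 and 7 show that vanishing costs select the worst symmetric free-learning equilibrium in auctions of any size. In the menu environment, the seller offers the upper part of the Mussa–Rosen product line, and the lower part disappears.

## 6 The Uniform-Quadratic Environment

Let $F$ be uniform, let $C(G)$ be the variance of $W$, and let $\Gamma(x)=x^2/2$ in the menu environment. Then $q^*$ solves $-2q\ln q=1-q$, so that
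$$
q^*\approx0.2847,\qquad\bar p\approx0.7153,\qquad\pi\approx0.2036.
$$

With two bidders and one unit, the allocation in Proposition 6 is $x(w)=2\kappa(w-\pi)$ on $[\pi,\bar p)$ and $x(w)=w$ above $\bar p$. Together with $G^\circ$, it forms an equilibrium for every $\kappa\le1/2$, which can be checked directly. On $(q^*,1)$ we have $y(q)=2\kappa\pi(1-q)/q\le e(q)$, so the allocation is feasible, and it is optimal by Lemma 2. Let $P$ equal $\kappa\pi^2-2\kappa\pi w$ on $[0,\bar p]$ and $u(w)-\kappa w^2$ above $\bar p$. This function is convex, dominates $u-\kappa w^2$, and equals it on $[\pi,1]$. Since $\int P\,dG^\circ=\int P\,dF$, no signal does better than $G^\circ$.

| | Full information | Limit as $\kappa\to0$ |
|---|---|---|
| **Two bidders, one unit** | | |
| Reserve price | 0.500 | 0.715 |
| Probability of sale | 0.750 | 0.488 |
| Revenue | 0.417 | 0.357 |
| Bidders' total surplus | 0.167 | 0.066 |
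| **Quality menu** | | |
| Infimum of qualities sold | 0 | 0.431 |
| Profit | 0.0833 | 0.0767 |
| Buyer's surplus | 0.0417 | 0.0251 |

With a single unit, additional bidders make the reserve less likely to bind, so the loss becomes small. This is not so when supply grows with demand. Let $\kappa\to0$ and then let the market grow with $k/n=1/2$. Under full information almost all units are sold, whereas here the fraction sold is only $2q^*\approx0.57$.

## 7 Discussion: Connection to Models with Commitment

Our results depend on neither side being able to commit. When the seller observes the information structure, as in Roesler and Szentes (2017) and Chen and Yang (2023), the signal is chosen for its effect on the mechanism. Chen and Yang find that the buyer-optimal signal changes with the number of bidders. Our buyers cannot influence the mechanism, and their signal is determined by the requirement that the seller be willing to leave the allocation nearly flat where they pool. That requirement concerns virtual values only, which explains why the number of bidders plays no role.

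When the seller moves first, as in Mensch, Ravid and Thereze (2026), she also faces the restriction in part 3 of Proposition 3. She can, however, concede rents in order to steer learning. Our seller takes the signals as given and concedes no rent to the lowest posterior value, and this starts the exclusion described in Proposition 4.

Pernoud and Gleyze (2024) find another loss that survives vanishing costs. They fix the auction format and let bidders learn about their rivals. In our model bidders learn only about themselves, and the loss comes from the seller's response.

## 8 Conclusion

We have characterized learning and trade when buyers acquire cheap information covertly and the seller chooses an optimal auction or menu. One distribution, the Pareto contraction of the prior, describes the symmetric equilibria in all these markets as the cost becomes small. Neither competition nor screening removes the inefficiency found in bilateral trade.

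Two questions remain. For asymmetric equilibria and heterogeneous bidders we prove existence, regularity and exclusion below $\bar p_i$, but we do not determine the signals above $\bar p_i$. We also assume independent private values, and we do not know whether the characterization has a counterpart when buyers learn about a common component.

## References

Bergemann, D., T. Heumann and S. Morris (2024), "Bidder-optimal information structures in auctions," Cowles Foundation Discussion Paper 2375R1.

Bergemann, D. and M. Pesendorfer (2007), "Information structures in optimal auctions," *Journal of Economic Theory*, 137, 580–609.

Bergemann, D. and J. Välimäki (2002), "Information acquisition and efficient mechanism design," *Econometrica*, 70, 1007–1033.

Border, K. C. (1991), "Implementation of reduced form auctions: A geometric approach," *Econometrica*, 59, 1175–1187.

Bulow, J. and J. Roberts (1989), "The simple economics of optimal auctions," *Journal of Political Economy*, 97, 1060–1090.

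Chen, Y.-C. and X. Yang (2023), "Information design in optimal auctions," *Journal of Economic Theory*, 212, 105710.

Dizdar, D. and E. Kováč (2020), "A simple proof of strong duality in the linear persuasion problem," *Games and Economic Behavior*, 122, 407–412.

Dworczak, P. and G. Martini (2019), "The simple economics of optimal persuasion," *Journal of Political Economy*, 127, 1993–2048.

Kinderlehrer, D. and G. Stampacchia (1980), *An Introduction to Variational Inequalities and Their Applications*, Academic Press.

Kyriazis, P. and E. Y. Lou (2026), "Information intermediaries in monopolistic screening," arXiv:2604.09343.

Matthews, S. A. (1984), "On the implementability of reduced form auctions," *Econometrica*, 52, 1519–1522.

Mensch, J. (2022), "Screening inattentive buyers," *American Economic Review*, 112, 1949–1984.

Mensch, J., D. Ravid and J. Thereze (2026), "Monopoly, quality, and costly information," arXiv:2202.09985.

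Mussa, M. and S. Rosen (1978), "Monopoly and product quality," *Journal of Economic Theory*, 18, 301–317.

Myerson, R. B. (1981), "Optimal auction design," *Mathematics of Operations Research*, 6, 58–73.

Pernoud, A. and S. Gleyze (2024), "How competition shapes information in auctions," working paper.

Pernoud, A. and F. Yang (2026), "Bundling against learning," arXiv:2509.16396.

Persico, N. (2000), "Information acquisition in auctions," *Econometrica*, 68, 135–148.

Ravid, D., A.-K. Roesler and B. Szentes (2022), "Learning before trading: On the inefficiency of ignoring free information," *Journal of Political Economy*, 130, 346–387.

Roesler, A.-K. and B. Szentes (2017), "Buyer-optimal learning and monopoly pricing," *American Economic Review*, 107, 2072–2080.

Shi, X. (2012), "Optimal auctions with information acquisition," *Games and Economic Behavior*, 74, 666–686.

## Appendix

### Preliminaries

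We drop buyer indices where possible and write $V,R,S,I$ for $V_G,R_G,S_G,I_G$. Since $S(1)=0$,
$$
S(q)=\int_q^1\frac{R(t)}{t}\,dt-\alpha(q)(-\ln q).\tag{1}
$$
In particular, if $R$ is increasing, then $S\ge0$ gives $R(1)\ge\alpha(q)$ for all $q$, and hence $R(1)\ge\pi$.

We also have $I(w)=\mathbb E(\theta-w)^+-\mathbb E(W-w)^+$. For every $q$, $\mathbb E(W-w)^+\ge\int_0^q(V-w)$, with equality when $\Pr(W>w)\le q\le\Pr(W\ge w)$. The same holds for $\theta$. Therefore
$$
I(w)\ge S(q)\quad\text{if }\Pr(W>w)\le q\le\Pr(W\ge w),\tag{2}
$$
$$
I(V_F(q))\le S(q).\tag{3}
$$
In particular, (2) applies to $w=V(q)$.

Changing $x_i$ on a $G_i$-null set does not affect feasibility. If exactly one buyer makes a report in his null set, the seller can serve him alone with the required probability. If several do, she serves nobody. The interim allocations at all other reports are unchanged.

**Lemma 4.** *Let $F$ be strictly regular, and let $q^m$ maximize $R_F$. Then $q^*<q^m$, and $\alpha(q)-R_F(q)$ has the sign of $q^*-q$.*

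*Proof.* The value $R_F(q^*)=\alpha(q^*)$ is an average of $R_F$ over $[q^*,1]$. So $R_F$ is not strictly decreasing there, and $q^*<q^m$. For $q\ge q^m$, the function $R_F$ is strictly decreasing on $[q,1]$, so $\alpha(q)<R_F(q)$. For $q^*<q<q^m$, we have $\alpha(q)\le\pi=R_F(q^*)<R_F(q)$. For $q<q^*$, the ratio $\alpha(q)$ is an average of the values of $R_F$ on $[q,q^*]$ and of $\alpha(q^*)=R_F(q^*)$, so it exceeds $R_F(q)$. ∎

### Proof of Lemma 1

The set $\mathcal Y$ is convex, and it is compact in $L^1$ by Helly's theorem and the weak* compactness of the set of ex post rules. Each $R$ is upper semicontinuous, and $L^1$ convergence of $y$ implies convergence of $q_a(y)$ for almost every $a$. By Fatou's lemma, $J$ is upper semicontinuous and attains its maximum.

Let $\mathbf x$ be feasible, and put $y=x\circ V$, so that $\mathbf y\in\mathcal Y$. For $a\in(0,1)$, let $s_a$ be the lower endpoint of the interval $\{w:x(w)>a\}$, with $s_a=1$ if it is empty. This interval has probability $q_a=q_a(y)$, and
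$$
u(w)=\int_0^1(w-s_a)^+da,\qquad t(w)=\int_0^1s_a\mathbf 1\{x(w)>a\}\,da.\tag{4}
$$
The buyer's expected payment is thus $\int s_aq_a\,da$. Since $\Pr(W\ge s_a)\ge q_a$, we have $s_aq_a\le R(q_a)$. Hence profit is at most $J(\mathbf y)$.

Conversely, given $\mathbf y\in\mathcal Y$, define
$$
x(w)=\int_{\{a:\,q_a>0\}}\big[\mathbf 1\{w>V(q_a)\}+\beta_a\mathbf 1\{w=V(q_a)\}\big]\,da,
$$
where $\beta_a\in[0,1]$ makes the expectation of the integrand equal to $q_a$. Then $x$ is increasing, and $x\circ V$ is the conditional expectation of $y$ given $V$. The mechanism is feasible, since the seller can draw a quantile for each buyer conditional on his report. It collects $\int R(q_a)\,da$ from the buyer and, by Jensen's inequality, costs at most $\int\Gamma(y)$. This proves the first two claims.

Finally, let $\mathbf G^j\to\mathbf G$ weakly, so that $V^j\to V$ at the continuity points of $V$. Let $\mathbf y$ be optimal at $\mathbf G$, and fix $\lambda\in(0,1)$. Define $y^\lambda(q)=y(q/\lambda)$ for $q\le\lambda$ and $y^\lambda(q)=0$ otherwise. Then $y^\lambda\le y$, so this profile is feasible and costs no more. Its level sets have lengths $\lambda q_a$, and $\liminf_jR^j(\lambda q_a)\ge\lambda R(q_a)$. Apply Fatou's lemma and let $\lambda\to1$ to obtain $\liminf_j\Pi(\mathbf G^j)\ge\Pi(\mathbf G)$. ∎

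### Proof of Lemma 2

The expected number of units given to buyers with quantiles at most $q$ is $nY(q)$. The efficient rule maximizes this number, so $Y\le Y^e$. Since $R'(q)=R'(1-)+\mu_R((q,1))$ almost everywhere,
$$
\int R'e-\int R'y=\int(Y^e-Y)\,d\mu_R+R'(1-)\,[Y^e(1)-Y(1)].
$$
Both terms are nonnegative, and $Y^e-Y$ is continuous. The claim follows. ∎

### Proof of Proposition 1

Let $\mathcal U$ be the compact convex set of convex, increasing, 1-Lipschitz functions on $[0,1]$ that vanish at zero. Let $\partial u(w)$ be the set of subgradients of $u$ at $w$ that lie in $[0,1]$. Say that $\mathbf y\in\mathcal Y$ *implements* $\mathbf u\in\mathcal U^n$ at $\mathbf G$ if $y_i(q)\in\partial u_i(V_i(q))$ for all $i$ and almost all $q$. Put
$$
\Phi(\mathbf G,\mathbf u,\mathbf y)=\sum_i\int_0^1[V_iy_i-u_i(V_i)-\Gamma(y_i)]\,dq.
$$
Every feasible mechanism gives such a pair $(\mathbf u,\mathbf y)$, with profit $\Phi$. Conversely, given such a pair, choose a selection $x_i(w)\in\partial u_i(w)$ for which $x_i\circ V_i$ is the conditional expectation of $y_i$ given $V_i$. This mechanism is feasible, has rents $\mathbf u$, and earns at least $\Phi$. So the set $\mathcal B(\mathbf G)$ of rent profiles of optimal mechanisms consists of those $\mathbf u$ implemented by some $\mathbf y$ with $\Phi=\Pi(\mathbf G)$.

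This set is nonempty by Lemma 1. It is convex, because averaging preserves implementation and $\Phi$ is concave in $(\mathbf u,\mathbf y)$. To see that its graph is closed, let $\mathbf G^j\to\mathbf G$ and $\mathbf u^j\to\mathbf u$, with $\mathbf u^j\in\mathcal B(\mathbf G^j)$ implemented optimally by $\mathbf y^j$. Along a subsequence, $\mathbf y^j\to\mathbf y\in\mathcal Y$ almost everywhere. Also $V_i^j\to V_i$ almost everywhere. Hence $\mathbf y$ implements $\mathbf u$ at $\mathbf G$, and
$$
\Phi(\mathbf G,\mathbf u,\mathbf y)=\lim_j\Pi(\mathbf G^j)\ge\Pi(\mathbf G)
$$
by Lemma 1. Thus $\mathbf u\in\mathcal B(\mathbf G)$.

Buyer $i$'s payoff is jointly continuous in $(u_i,G_i)$ and concave on the compact convex set $MPC(F_i)$. The Kakutani–Fan–Glicksberg theorem gives an equilibrium. For identical buyers, apply the same argument to a common $G$ and a common $u$. Averaging over permutations of the buyers shows that the seller has a symmetric best reply. ∎

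### Proof of Proposition 2

Let $\bar R$ be the least concave increasing majorant of $R$. For a common signal, the optimal revenue per buyer is $\int\bar R'e$ (Myerson, 1981). Indeed, Lemma 2 gives the upper bound after averaging over permutations. The bound is attained by setting $e$ to zero beyond the first maximizer of $R$ and averaging it over each remaining interval on which $\bar R>R$.

By (4), the buyer's loss from using $G$ instead of $F$ is $\int I(s_a)\,da$. So a signal is optimal for him if and only if $I(s_a)=0$ for almost all $a$. Both pairs in the statement satisfy this condition and attain the optimal revenue. They are therefore equilibria.

Now take any symmetric equilibrium. If $I(s)=0$, then $I$ is minimized at $s$, and its one-sided derivatives show that $G(s-)=G(s)=F(s)$. For almost every $a$, it follows that $q_a=1-F(s_a)$ and $s_aq_a=R_F(q_a)$, and (2) gives $S(q_a)=0$. Optimality for the seller requires equality throughout
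$$
\int s_aq_a\,da\le\int\bar R(q_a)\,da=\int\bar R'y\le\int\bar R'e.
$$
So $\bar R(q_a)=R_F(q_a)$ for almost every $a$, and the equality conditions of Lemma 2 hold for $\bar R$.

Let $Q$ be the essential range of $a\mapsto q_a$, together with $0$. By continuity, $S=0$ and $\bar R=R_F$ on $Q$. Suppose that $Q$ has a gap $(q_1,q_2)$ with both endpoints in $Q$. There $y$ is constant, so $Y^e-Y$ is strictly concave and therefore positive. By Lemma 2, $\bar R$ is affine on the gap. Strict concavity of $R_F$ then gives $R\le\bar R<R_F$ on it, and so $S(q_2)>S(q_1)$. This is a contradiction.

Hence $Q=[0,\hat q]$. We have $\hat q>0$ because revenue is positive, and $\hat q<1$ because $\bar R(1)>0=R_F(1)$. As $\bar R=R_F$ is strictly concave on $Q$, Lemma 2 gives $y=e$ on $(0,\hat q)$. Beyond $\hat q$ we have $y=0$, so $Y<Y^e$ on $(\hat q,1]$ and $\bar R$ is constant there.

Since $\bar R$ is increasing, $\hat q\le q^m$. Since $S(\hat q)=0$ and $R\le R_F(\hat q)$, equation (1) gives $\alpha(\hat q)\le R_F(\hat q)$, so $\hat q\ge q^*$ by Lemma 4. Because $s_a=V_F(q_a)$, we conclude that $x=x^r$ almost everywhere, with $r=V_F(\hat q)\in[p^m,\bar p]$.

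The seller earns $n\int_0^{\hat q}R_F'e$, and each buyer earns $\int u\,dF=\int_r^1x^r(1-F)$. Both are strictly decreasing in $r$ on this range. ∎

### Proof of Proposition 3

Write $c=c_G$. By the buyer's first-order condition, $G$ maximizes $\int(u-\kappa c)\,dH$ over $MPC(F)$. Take $P$ from Lemma 3 and put $h=P+\kappa c$. Then $h\ge u$, with equality on $\operatorname{supp}G$, and $h$ is strictly convex on the convex hull of the support.

*Part 1.* Let $w<w'$ lie in the support. Then
$$
u\Big(\frac{w+w'}2\Big)\le h\Big(\frac{w+w'}2\Big)<\frac{u(w)+u(w')}2.
$$
So $x$ is not constant on $(w,w')$, and $x(w)<x(w')$.

If $(w,w')$ were a gap in the support, the seller could lower $x$ to $x(w)$ on it. This preserves monotonicity and feasibility, and it strictly raises the payment of every value at least $w'$. These values have positive probability, which contradicts optimality. So the support is an interval and $V$ is continuous. The same argument shows that $x=0$ on $[0,\underline w)$.

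*Part 2.* By Lemma 1, $y$ is a component of a maximizer of $J$. By part 1, $y$ is constant on an interval only if $V$ is.

Suppose that the continuous function $R$ is not concave. Then there is an interval $(q_1,q_2)$ on which it lies strictly below its chord. Replace $y$ by its average on this interval. This is feasible and leaves the other buyers' interim allocations unchanged, since the seller can redraw the buyer's quantile within the interval. It does not raise the production cost. It moves every $q_a\in(q_1,q_2)$ to $q_1$ or $q_2$ and preserves the mean of these $q_a$. Thus it strictly raises $J$ unless $y$ is constant on the interval. But in that case $V$ is constant and $R$ is affine there, a contradiction. So $R$ is concave.

If $R$ were not increasing, it would be strictly decreasing on some $[q_1,1]$. Then $V$ is not constant on $(q_1,1)$, so $y$ is positive on part of this interval. Setting $y=0$ there strictly raises $J$. Hence $R$ is increasing, and (1) gives $\underline w=R(1)\ge\pi$.

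*Parts 3 and 4.* On $(1-F(\pi),1)$ we have $V\ge\pi>V_F$, so $S>0$ there. This gives the bottom interval and the bound on $q_G$.

By (2), $I(V(q))>0$ at every point of a pooling interval. Moreover, $I(\underline w)=\int_0^{\underline w}F>0$. Since $V$ is continuous, it maps each pooling interval into a single component of $\{I>0\}$, and the same is true of $(q_G,1]$.

On such a component, which is an open subinterval of $(0,1)$, the function $P$ is affine with some slope $\ell$. At each support point $w$ in the component, the differentiable function $h$ touches the convex function $u$ from above. Therefore $u$ is differentiable at $w$, and
$$
x(w)=\ell+\kappa c'(w).
$$
This proves part 3. At $\underline w$ the left derivative of $u$ is zero, so $\ell=-\kappa c'(\underline w)$ on the bottom interval. This proves part 4. ∎

### Proof of Proposition 4

If $q_G=0$, the claim follows from part 4 of Proposition 3. Otherwise $q_G$ is separating, so $R(q_G)=R_F(q_G)$. Because $R$ is increasing and $S(q_G)=0$, equation (1) gives $\alpha(q_G)\ge R_F(q_G)$. By Lemma 4, $q_G\le q^*$. Hence $b:=V_F(q_G)=V(q_G)\ge\bar p$.

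By (3), $\mathbb E(\theta-b)^+=\mathbb E(W-b)^+$. This is equality in the conditional Jensen inequality, so almost every posterior is concentrated on one side of $b$. Since $F$ has no atoms, $\theta<b$ implies $W<b$ almost surely. Every support point below $b$ equals $V(q)$ for some $q\in(q_G,1]$, where $y(q)\le\kappa M$. ∎

### Proof of Proposition 5

*The bottom interval.* Let $G$ be a Pareto contraction. Then $R=\underline w>0$ on its bottom interval $(q_G,1)$, and $q_G>0$ because $R(q)\le q$. By (1), $S(q)=(\underline w-\alpha(q))(-\ln q)$ on $[q_G,1)$. So $\alpha(q_G)=\underline w$, and $\alpha(q)<\underline w$ for $q>q_G$. Since $\underline w\ge\pi$, it follows that $\underline w=\pi$ and $q_G=q^*$.

*Uniqueness.* Let $G_1$ and $G_2$ be Pareto contractions, with revenue curves $R_i$, slacks $S_i$, and curvatures $\mu_i=-dR_i'$. The slopes $R_i'$ lie in $[0,1]$, so the measures $\mu_i$ are finite. By (P2), $S_i=0$ holds $\mu_i$-almost everywhere. Put $\rho=R_1-R_2$ and $D=S_2-S_1$. Then
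$$
qD'(q)=\rho(q),\qquad D(0)=D(1)=0,\qquad\rho(0)=\rho(1)=0,
$$
where the last equality uses $R_1(1)=R_2(1)=\pi$. Weighting by $q$ and integrating by parts twice,
$$
\begin{aligned}
0&\le\int qS_2\,d\mu_1+\int qS_1\,d\mu_2=\int qD\,d(\mu_1-\mu_2)=-\int qD\,d\rho'\\
&=\int_0^1(D+\rho)\,\rho'\,dq=-\int_0^1D'\rho\,dq+\frac{\rho(1)^2}{2}=-\int_0^1\frac{\rho(q)^2}{q}\,dq.
\end{aligned}
$$
The boundary terms vanish because $\rho'$ is bounded and $D(0)=D(1)=0$. Hence $\rho=0$ and $G_1=G_2$.

*Existence.* Take two bidders, one unit, the variance cost, and $0<\kappa<\bar\kappa$. Proposition 1 gives a symmetric equilibrium. Steps 1–4 in the next proof, which do not use the present proposition, show that its signal is a Pareto contraction.

*The last claim.* The revenue curve of $G^\circ$ equals $R_F$ on $[0,q^*]$ and $\pi=R_F(q^*)$ on $[q^*,1]$, and its only pooling interval is $(q^*,1)$. So $G^\circ$ satisfies (P2) and (P3). It satisfies (P1) exactly when $R_F$ is concave and increasing on $[0,q^*]$. By Lemma 4, this holds for a strictly regular prior. ∎

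### Proof of Proposition 6

Fix a symmetric equilibrium. Condition (P1) holds by Proposition 3. By Lemma 1, $\int R'y\ge\int R'e$, so the equality conditions of Lemma 2 hold. Write $\mu=\mu_R$, and define
$$
\eta:=(n-1)F(\pi)^{n-2},\qquad L:=\frac{\eta}{\kappa M}.
$$
The assumption $\kappa<\bar\kappa$ implies both $\kappa M<F(\pi)^{n-1}/n$ and $L>\Lambda/\delta^2$.

*Step 1: (P3) holds.* For $q\in(q_G,1]$, the average of $e$ over $(q_G,q)$ is at least its average over $(q_G,1)$, which is
$$
\frac{(1-q_G)^{n-1}}n\ge\frac{F(\pi)^{n-1}}n>\kappa M.
$$
On this range $y\le\kappa M$. Together with $Y(q_G)\le Y^e(q_G)$, this gives $Y<Y^e$ on $(q_G,1]$. By Lemma 2, $\mu$ vanishes on $(q_G,1)$ and $R'(1-)=0$. So $R=\underline w$ there, and $q_G>0$ because $R(q)\le q$.

*Step 2: $V$ is steep wherever (P2) fails.* Let $T(q)=R(q)-qR'(q)$. By concavity, $T$ is nonnegative and increasing, and $V'(q)=-T(q)/q^2$ almost everywhere. Call $q$ *bad* if $q\in\operatorname{supp}\mu$ and $S(q)>0$. By Step 1, bad points lie below $q_G\le1-F(\pi)$. We claim that
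$$
T(q-)\ge Lq^2\quad\text{at every bad point }q.\tag{5}
$$

By part 3 of Proposition 3, $y$ is continuous near $q$. The nonnegative function $Y^e-Y$ vanishes at $q$, so $y(q)=e(q)$. For $q'<q$ we also have
$$
\int_{q'}^q(y-e)=Y^e(q')-Y(q')\ge0.
$$
Hence there are points $s<q$, arbitrarily close to $q$, with $y(s)\ge e(s)$. Since $|e'|\ge\eta$ on $[0,1-F(\pi)]$, these points satisfy
$$
\eta(q-s)\le e(s)-e(q)\le y(s)-y(q)\le\kappa M\,[V(s)-V(q)]\le\kappa M\,\frac{T(q-)}{s^2}\,(q-s).
$$
Letting $s\to q$ proves (5).

*Step 3: affine pieces are not too long.* Suppose that $R$ is affine on $[r,p]$, where $0<r<p<1$ and $p$ is separating. We claim that $r\ge\delta p$.

Let $v=V(p)=V_F(p)$. On $[r,p]$, the difference $V(q)-v$ is proportional to $1/q-1/p$. Since $V(r)\le1$,
$$
V(q)-v\le(1-v)\,\frac{r(p-q)}{q(p-r)}\le(1-v)\,\frac rq\qquad(r\le q\le p).
$$
On $(0,r)$ we have $V-v\le1-v$. Using $S(p)=0$, the density bounds, and $1-v\le p/\underline f$, we obtain
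$$
\frac{p^2}{2\bar f}\le\int_0^p(V_F-v)=\int_0^p(V-v)\le\frac{p\,r}{\underline f}\Big(1+\ln\frac pr\Big).
$$
So $z=r/p$ satisfies $z(1-\ln z)\ge\underline f/(2\bar f)$. On $(0,1]$ we have $z(1-\ln z)\le\frac32\sqrt z$. Hence $z\ge\delta$.

*Step 4: (P2) holds.* Suppose that bad points exist, and let $q_0\in(0,q_G]$ be their supremum. By (5) and the monotonicity of $T$, we have $T(q_0+)\ge Lq_0^2$.

Let $q_1$ be the smallest separating point with $q_1\ge q_0$. If $q_1>q_0$, then $S>0$ on $(q_0,q_1)$ and this interval contains no bad point, so $R$ is affine on it. By Step 3, $q_0\ge\delta q_1$ in either case.

We next show that $|V'|\le\Lambda$ almost everywhere on $(q_1,1)$.

- On the set of separating points, $V=V_F$. So $|V'|=|V_F'|\le1/\underline f$ almost everywhere on that set.
- On the bottom interval, $V=\underline w/q$. So $|V'|=V^2/\underline w\le1/\pi$.
- Any other pooling interval $(r,p)\subset(q_1,1)$ contains no bad point, so $R$ is affine and $T$ is constant on it. Both endpoints are separating, so $T\,(1/r-1/p)=V_F(r)-V_F(p)\le(p-r)/\underline f$. Thus $T\le rp/\underline f$, and Step 3 gives $|V'|\le p/(r\underline f)\le1/(\delta\underline f)$.

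It follows that $T(q_1+)\le\Lambda q_1^2$. Therefore
$$
Lq_0^2\le T(q_0+)\le T(q_1+)\le\Lambda q_1^2\le\frac{\Lambda}{\delta^2}\,q_0^2,
$$
which contradicts $L>\Lambda/\delta^2$. So there are no bad points, and $R$ is affine on every pooling interval.

*Step 5: conclusion.* The signal is a Pareto contraction, so it equals $G^*$ by the uniqueness part of Proposition 5. Revenue is $n\int R'y=n\int R'e$.

If $F$ is strictly regular, then $G^*=G^\circ$ and $(0,q^*)\subset\operatorname{supp}\mu$. By Lemma 2, $y=e$ on $(0,q^*)$. Part 4 of Proposition 3 gives the allocation on $[\pi,\bar p)$. ∎

### Proof of Proposition 7

Write $R_j,S_j,V_j,y_j$ for the objects of the $j$th equilibrium. The $R_j$ are concave, increasing and 1-Lipschitz. Every subsequence therefore has a further subsequence along which $R_j\to R$ uniformly. Then $R$ is the revenue curve of the weak limit $G\in MPC(F)$, it satisfies (P1), and $S_j\to S$ uniformly. Also $R_j'\to R'$ almost everywhere. By Proposition 5, it suffices to verify (P2) and (P3) for $G$.

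Every $S_j$ is positive on $(1-F(\pi),1)$. Combining this with uniform convergence and Proposition 3, we obtain the following for all large $j$.

- (a) On any fixed compact subinterval of a pooling interval of $G$, the function $y_j$ varies by at most $\kappa_jM$.
- (b) For any fixed $q\in(q_G,1)$, we have $y_j\le\kappa_jM$ on $[q,1]$.

*Menus.* The pointwise maximizer of $R_j'y-\Gamma(y)$ is $(\Gamma')^{-1}(R_j')$, which is decreasing and takes values in $[0,1]$. So $\Gamma'(y_j)=R_j'$ almost everywhere. Since $\Gamma'$ is uniformly continuous and $\Gamma'(0)=0$, (a) gives (P2) and (b) gives (P3).

*Auctions.* Every $q\in\operatorname{supp}\mu_R$ is a limit of points $q_j\in\operatorname{supp}\mu_{R_j}$. Otherwise a subsequence of the $R_j$ would be affine on a fixed neighborhood of $q$, and so would $R$. By Lemma 2, $Y_j(q_j)=Y^e(q_j)$.

Suppose that such a point $q$ lies in a pooling interval of $G$, and choose $\varepsilon>0$ so that $[q-2\varepsilon,q+2\varepsilon]$ does too. Since $Y_j\le Y^e$ with equality at $q_j$,
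$$
\int_{q_j-\varepsilon}^{q_j}y_j-\int_{q_j}^{q_j+\varepsilon}y_j\ \ge\ \int_{q_j-\varepsilon}^{q_j}e-\int_{q_j}^{q_j+\varepsilon}e.
$$
The left side tends to zero by (a). The right side has a positive limit because $e$ is strictly decreasing. This contradiction proves (P2).

For (P3), fix $q\in(q_G,1)$. For large $j$, the bound in (b) is smaller than the average of $e$ over $(q,1)$. As in Step 1 of the previous proof, $Y_j<Y^e$ on $(q,1]$, and so $R_j$ is constant there. Hence so is $R$.

Thus $G_j\to G^*$ in both environments.

*Allocations and payoffs.* Let $F$ be strictly regular, so that $G^*=G^\circ$. By (b), $y_j\to0$ on $(q^*,1)$. In the menu environment, $y_j\to(\Gamma')^{-1}(R_F')$ almost everywhere on $(0,q^*)$.

In an auction, every $q\in(0,q^*)$ lies in $\operatorname{supp}\mu_R$. The $Y_j$ are 1-Lipschitz, so $Y_j(q)\to Y^e(q)$. They are also concave, so $y_j\to e$ on $(0,q^*)$.

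The functions $x_j$ are increasing, and $V_j$ converges to the continuous, strictly decreasing function $V_{G^\circ}$. Hence $x_j$ converges almost everywhere to the stated limit.

Profit, which equals $n\int[R_j'y_j-\Gamma(y_j)]$, converges by bounded convergence. The rents $u_j$ converge uniformly to the limiting rent $u$, and $\kappa_jC(G_j)\to0$. So each buyer's payoff converges to $\int u\,dG^\circ$. The limiting allocation vanishes below $\bar p$, and $G^\circ=F$ above $\bar p$. These payoffs are therefore the ones that the limiting allocation yields under full information. ∎
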